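# Which Rules Make a Lie Worth the Least? Optimal Manipulation Leverage Forces Borda Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *manipulation leverage* of a voting rule is the number of extra truthful copies of a ballot needed to match whatever its voter can achieve by lying. Berker, Conitzer, Hartman, Liu and Oesterheld showed that, with $m\ge3$ candidates, no anonymous and onto rule has leverage below $m-2$ at all electorate sizes, and that Borda Count attains this value. They asked whether this optimality can be turned into a characterization.

We prove that every rule attaining the bound is approximately Borda Count, with no further axioms. In every close election with $n$ voters, its winner is within $O(\log n)$ points of the highest Borda score. In every election, its winner's average position on the ballots is within $1+\frac4{m-2}+o(1)$ places of the best average position. Both estimates have the right order of magnitude, and both conclusions fail if the leverage may be larger by one. Under impartial culture, every optimal rule elects the Borda winner with probability tending to one. If the rule is also unaffected by replicating the electorate and by adding one copy of every ranking, it always elects a Borda winner. This gives a characterization of Borda Count by incentives that uses neither reinforcement nor neutrality.

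<p align="center"><i>Ask for the cheapest possible lies, and you have already chosen how to count.</i></p>

## 1 Introduction

A town clerk has been told to draft a new election law. The council has three demands. Voters must be treated equally, every candidate must be able to win, and lying must be as unrewarding as possible. The clerk knows that lies cannot be made worthless [Gib73, Sat75]. She has also read that the worth of a lie can be measured in truthful votes, and that no rule makes it smaller than Borda Count does [BCH+26].

The council is unhappy with her proposal. One member wants more respect for first choices, another wants a runoff, and a third wants an advantage for the incumbent. Surely, they say, some other rule is just as good. The clerk has a theorem that says Borda Count cannot be beaten, but none that says it cannot be matched. *How much of the law do the three demands leave her free to write?*

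### 1.1 Which Rules Make a Lie Worth the Least?

A rule has *manipulation leverage* at most $K$ if every voter weakly prefers being joined by $K$ or more truthful copies of herself to any misreport. Berker et al. [BCH+26] proved that an anonymous and onto rule with such a bound at all electorate sizes has $K\ge m-2$, and that Borda Count has $K=m-2$. We call an anonymous and onto rule with $K=m-2$ *optimal*.

The first open problem in [BCH+26] asks whether optimality, together with other axioms, characterizes Borda Count. Its authors point out that optimality alone does not. In fact, optimal rules can disagree even when there is no tie.

**Example 1.1.** Twelve voters rank $a\succ b\succ c$ and seven rank $b\succ c\succ a$. Borda Count elects $b$, with 26 points against 24 for $a$. The optimal rule of Proposition 3.3 elects $a$, and does so in every replication of this election.

We show that such disagreements are tightly limited.

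### 1.2 Our Contributions

**A Rigidity Theorem.** The *deficit* of a winner is the number of points by which it trails the highest Borda score. An election is *close* if, for every ordered pair of candidates, the number of ballots ranking the one first and the other last is at least $2/(m-2)^2$ times the largest difference between Borda scores.

**Theorem 1.2** (Informal statement of Theorem 4.1). *Under any optimal rule, the deficit is $O(\log n)$ in close elections and at most $\frac{m+2}{m-2}\,n+O(\log n)$ in all elections.*

A deficit of $dn$ means that the winner's average position is $d$ places worse than the best. A priori $d$ could be $m-1$. The theorem shows that in large elections it is at most about one when there are many candidates. We assume no neutrality, continuity or monotonicity, and no relation between different electorates other than the leverage bound.

**Characterizing Borda Count.** Two standard invariance axioms remove the remaining freedom.

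**Theorem 1.3** (Informal statement of Corollary 5.1 and Theorem 5.2). *Under impartial culture, every optimal rule elects the Borda winner with probability $1-O(\log n/\sqrt n)$. Every homogeneous and block-invariant optimal rule elects a Borda winner in every election.*

**Sharpness.** We construct rules showing that neither error term in Theorem 1.2 can be removed, and that the phenomenon is specific to leverage exactly $m-2$. Table 1 collects the results.

| Rule | Elections | Deficit is at most | Deficit can be |
|---|---|---|---|
| Optimal | close | $O(\log n)$ | $\Omega(\log n)$ (Prop. 3.2) |
| Optimal | all | $\frac{m+2}{m-2}n+O(\log n)$ | $n/10$ (Prop. 3.3) |
| Optimal, homogeneous | close | $0$ | |
| Optimal, homogeneous, block-invariant | all | $0$ | |
| Leverage at most $m-1$ | all | $(m-1)n$, trivially | $mn/10$ (Prop. 3.4) |

*Table 1: How far the winner can be from the highest Borda score. The implied constants may depend on $m$ and on the rule.*

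**Key Takeaways.**

- Strategyproofness forces dictatorship. Among anonymous rules, the closest approach to it that leverage allows forces Borda Count, up to the errors in Table 1.
- Optimal rules have real freedom only in elections that are not close.
- One more unit of leverage permits rules that are far from Borda Count.

### 1.3 Related Work

**Manipulation Leverage.** The closest work is [BCH+26], which supplies the model, the value $m-2$, and the question. We also take several ideas from its lower-bound proof: common junctions, their construction from cyclic rankings by Sperner's lemma, the argument for their uniqueness (Lemma 4.6(c) below), and transfer vectors. That proof passes to a scaling limit and differentiates at one point. Ours must control the original rule at every profile, so it follows chains of junctions at bounded resolution instead. It does not use the results of [BCH+26] as lemmas.

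**Axioms for Borda Count.** Young [You74] characterized Borda Count by neutrality, reinforcement, faithfulness and cancellation; see also [NR81]. Reinforcement is what produces additive scores in this line of work [Smi73, Mye95]. Maskin [Mas25] characterizes the Borda ranking through a weakening of Arrow's independence condition, together with axioms that include neutrality and a weak form of consistency; see also [Gen24]. In our theorem, additivity is a consequence of an incentive constraint.

**Least Manipulable Rules.** Saari [Saa90] found that, with three candidates, Borda Count is the positional rule least susceptible to manipulation by small groups. Maus, Peters and Storcken [MPS07] identified the anonymous, onto, tops-only rules with the fewest manipulable profiles. Carroll [Car13] compares rules by the expected gain from a lie. These works use other measures, and the first two optimize within restricted classes of rules.

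## 2 Preliminaries

**Election Instances.** There are $m\ge3$ candidates, and $\mathcal L$ is the set of their rankings. We write $(a,b,\ldots)$ for a ranking that begins with $a,b$, and $\bar r$ for the reverse of $r$. A *top segment* of $r$ is a nonempty set of candidates that $r$ places above all others.

All rules are anonymous, so a *profile* is a nonzero vector in $\mathbb Z_{\ge0}^{\mathcal L}$. We identify a ranking with its unit vector, write $\mathbf 1=\sum_r r$, and set $\langle r\rangle=r-\bar r$. All norms are $\ell_1$ norms, so a profile $P$ has $\|P\|$ voters. The *depth* of a real vector $Q$ is $\operatorname{dep}(Q)=\min_rQ_r$.

**Rules and Leverage.** A rule $f$ maps each profile to a candidate. It is *onto* if every candidate wins somewhere. It has *leverage at most $K$* if
$$f(P+tr)\succeq_r f(P+s)\qquad\text{for all }P\in\mathbb Z_{\ge0}^{\mathcal L},\ r,s\in\mathcal L,\text{ and integers }t\ge K+1.\tag{1}$$
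This is the definition of [BCH+26], required at every electorate size. A rule is *optimal* if it is onto and has leverage at most $m-2$. Throughout,
$$\lambda=m-1.$$

An *$r$-upgrade* replaces one ballot by at least $\lambda$ copies of $r$. The reverse operation is an *$r$-downgrade*. Under an optimal rule, an $r$-upgrade moves the winner weakly up in $r$, and an $r$-downgrade moves it weakly down. By repetition, any nonempty collection of $j$ ballots can be upgraded to any number $t\ge\lambda j$ of copies of $r$.

**Borda Gaps.** Let $g_{ab}(r)$ be the position of $b$ in $r$ minus the position of $a$, and extend $g_{ab}$ linearly. Then $g_{ab}(P)$ is the Borda score of $a$ minus that of $b$, and $1\le|g_{ab}(r)|\le\lambda$ for $a\ne b$. The *spread* of $P$ is $\Delta(P)=\max_{a,b}g_{ab}(P)$. A vector is *level* if its spread is zero.

Let $N_{ab}(P)$ be the number of ballots with $a$ first and $b$ last. A profile is *close* if
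$$N_{ab}(P)\ge\frac{2\Delta(P)}{(m-2)^2}\qquad\text{for all }a\ne b.$$
The *deficit* of $f$ at $P$ is $\max_b g_{b,f(P)}(P)$.

**Constants.** Constants in $O(\cdot)$ depend only on $m$, and those in $O_f(\cdot)$ may also depend on $f$. In a hypothesis, $x\gg y$ means $x\ge\gamma y$ for a constant $\gamma$ that depends only on $m$ and is large enough for the statement in question.

## 3 Rules That Match or Nearly Match Borda Count

We begin with three rules that show what a rigidity theorem cannot claim. Each is built from pairwise comparisons.

**Lemma 3.1.** *Suppose each profile is assigned a tournament on the candidates in which some candidate beats all others. Suppose also that if $a$ beats $b$ and $a\succ_rb$, then $a$ still beats $b$ after one ballot is replaced by $t\ge K+1$ copies of $r$. Then electing the unbeaten candidate has leverage at most $K$.*

*Proof.* If $a=f(P+s)$ and $a\succ_rb$, then $a$ beats $b$ at $P+tr$, so $f(P+tr)\ne b$. ∎

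In particular, Borda Count with a fixed tie-breaking order is optimal, since $\lambda g_{ab}(r)\ge g_{ab}(s)$ whenever $a\succ_rb$.

### 3.1 A Logarithmic Head Start

**Proposition 3.2.** *Some optimal rule has deficit $\Omega(\log n)$ on an infinite family of close profiles.*

*Proof.* Name the candidates $c_1,\ldots,c_m$. For $j\ge2$, let
$$A_j(P)=\sum_rP_r\,|g_{c_1c_j}(r)|,\qquad h_j(P)=\left\lfloor\frac{j+\log_\lambda A_j(P)}{\lambda}\right\rfloor.$$
Let $c_1$ beat $c_j$ if and only if $g_{c_1c_j}(P)+h_j(P)>0$. Compare the other candidates by Borda score, with ties going to the smaller index.

Since $n\le A_j\le\lambda n$, we have $h_2\le\cdots\le h_m\le h_2+1$. Let $c_j$ be the best of $c_2,\ldots,c_m$. Every other $c_i$ with $i\ge 2$ either has the same score and $h_i\ge h_j$, or has a lower score and $h_i\ge h_j-1$. So if $c_1$ beats $c_j$, it beats everyone. Otherwise $c_j$ beats everyone.

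Upgrading $s$ to $t\ge\lambda$ copies of $r$ increases $A_j$ by the integer $\delta=t|g_{c_1c_j}(r)|-|g_{c_1c_j}(s)|\ge0$. Hence it increases $h_j$ by an amount between $0$ and $\delta$. It also moves $g_{c_1c_j}$ by at least $\delta$ in the direction favored by $r$. Lemma 3.1 therefore applies. The rule is onto because it respects large unanimous profiles.

Finally, let $r$ rank $c_1$ last and consider $T\mathbf 1+ur$ with $u=\lfloor\lambda^{-2}\log_\lambda T\rfloor-1$. For large $T$ this profile is close, and $\lambda u<h_j$ for all $j$. So $c_1$ wins with deficit $\lambda u$. ∎

### 3.2 Overruling Borda Count in Lopsided Elections

A rule is *homogeneous* if $f(tP)=f(P)$ for all positive integers $t$.

**Proposition 3.3.** *Some homogeneous optimal rule has deficit greater than $n/10$ on arbitrarily large profiles.*

*Proof.* Let $n_{ab}$ be the number of voters who prefer $a$ to $b$. Define
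$$w_{ab}=\min_{c\ne a,b}\Big(n_{ab}-\lambda n_{ba}+\frac{g_{ac}}{3\lambda}\Big),\qquad D_{ab}=\operatorname{median}(w_{ab},\,g_{ab},\,-w_{ba}).$$
Then $D_{ba}=-D_{ab}$. Let $a$ beat $b$ if $D_{ab}>0$, and resolve $D_{ab}=0$ by a fixed order.

On a single ranking, each linear function inside the minimum lies in $[\frac23,\frac43]$ if $a\succ b$, and in $[-\lambda-\frac13,-\lambda+\frac13]$ otherwise. In each interval, absolute values differ by a factor of at most $2\le\lambda$. So an $r$-upgrade with $a\succ_rb$ weakly increases $w_{ab}$, $-w_{ba}$ and $g_{ab}$, and hence $D_{ab}$.

Suppose $D_{ab}$ and $g_{ab}$ have different signs. After exchanging names if necessary, $D_{ab}>g_{ab}$ and $g_{ab}\le0$. Then $w_{ab}>g_{ab}\ge n_{ab}-\lambda n_{ba}$, which gives $g_{ac}>0$ for all $c\ne a,b$. Thus $a$ and $b$ both strictly outscore everyone else. The tournament is therefore the Borda order, except possibly for its top two places, and Lemma 3.1 applies. The rule is homogeneous and respects unanimous profiles.

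For even $j$, take $6\lambda j$ voters $(a,b,\ldots)$ and $7j$ voters $(b,\ldots,a)$. Split each group evenly between one order of the remaining candidates and its reverse. Then $g_{ab}=-\lambda j$ and $g_{ac}=\lambda j(3m-\frac12)$ for every other $c$, so $w_{ab}=5j/6>0$. Also $w_{ab}+w_{ba}\le(1-\lambda)n+\frac23n<0$. Hence $D_{ab}>0$, and $a$ wins with deficit $\lambda j>n/10$. ∎

### 3.3 One More Copy

**Proposition 3.4.** *Some onto rule with leverage at most $m-1$ has deficit $mn/10$ on arbitrarily large profiles. Under impartial culture, it elects one fixed candidate with probability tending to one.*

*Proof.* Fix a special candidate $a$. Each ballot assigns scores that decrease down the ranking. Consecutive scores differ by $1$ between two ordinary candidates, and by $\frac32$ between $a$ and a neighbor. The exception is that when $a$ is first, it leads the second candidate by $\frac m2+2$. The highest total wins, with a fixed tie-breaking order.

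On any ballot, two ordinary candidates differ by between $1$ and $m$. The candidate $a$ and an ordinary candidate differ by between $\frac32$ and $\frac32m$. So Lemma 3.1 applies with $K=m-1$. The rule respects unanimous profiles.

Let $2n/5$ voters rank $a$ first and the rest rank it last, with each group split evenly between one order of the others and its reverse. Then $a$ leads every rival by $\frac{2n}5(m+1)-\frac{3n}5\cdot\frac{m+1}2>0$, while its Borda deficit is $mn/10$.

Without the first-place exception, reversing a ballot negates all score differences. So the exception gives $a$ a positive expected lead on a uniformly random ballot, and the last claim follows from the law of large numbers. ∎

## 4 A Rigidity Theorem for Optimal Rules

We now show that optimal rules can stray from Borda Count no further, in order of magnitude, than Propositions 3.2 and 3.3 suggest. Write $x^+=\max(x,0)$ and $x^-=(-x)^+$, coordinatewise for vectors.

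**Theorem 4.1.** *Let $f$ be optimal. For every profile $P$ with $n\ge2$ voters, its winner $a=f(P)$, and every $b\ne a$,*
$$g_{ba}(P)\le\min\left\{\frac{m+2}{m-2}\,n,\ \Big(\frac{2\Delta(P)}{m-2}-(m-2)N_{ab}(P)\Big)^{+}\right\}+O_f(\log n).$$
*In particular, the deficit of $f$ on close profiles is $O_f(\log n)$.*

The proof studies *junctions*, the points near which every candidate wins. We first find one junction of large depth. We then show that adding a Condorcet cycle and removing its reverse carries junctions to junctions. This is the step that uses $\lambda=m-1$. We extend this to all level directions, with bounded error at each scale, so that every level vector is a junction up to a logarithmic error. Finally, we show that a winner with a large deficit would prevent another candidate from winning near a suitable level vector.

For the rest of the section, $f$ is optimal and $\rho_0=m!+1$.

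**Definition 4.2.** For $\rho\ge\rho_0$, a vector $Q\in\mathbb R^{\mathcal L}$ is a *$\rho$-junction* if every candidate wins at some profile within distance $\rho$ of $Q$.

A point within distance $L$ of a $\rho$-junction is a $(\rho+L)$-junction. We use Sperner's lemma in the following form [KKM29]. *Suppose every point of the simplex $\{v\in\mathbb R^m_{\ge0}:\|v\|=\tau\}$ has a label in $\{1,\ldots,m\}$, and label $j$ is never used where $v_j=0$. Then some point lies in the closure of all $m$ label classes.*

### 4.1 Pushing the Winner

A large multiple of $\langle r\rangle$ outweighs any small change to a profile.

**Lemma 4.3** (Exchange). *If $P$ and $P'$ are profiles with $P'-P=t\langle r\rangle+y$ and $t\ge m(\|y\|+1)$, then $f(P')\succeq_rf(P)$.*

*Proof.* Write $P'-P=t_1r-t_2\bar r+y_0$, where $y_0$ vanishes on $r$ and $\bar r$. Then $t_1,t_2\ge\lambda(\|y_0\|+1)$. Choose $s\notin\{r,\bar r\}$. Downgrade $t_2$ copies of $\bar r$ to the ballots $y_0^++s$, and then upgrade the ballots $y_0^-+s$ to $t_1$ copies of $r$. The ballots removed are present because $P'\ge0$. Both operations move the winner weakly up in $r$. ∎

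**Lemma 4.4** (Nested pushes). *There is a constant $\gamma_1$ with the following property. Let $Q$ be a $\rho$-junction. Let $S_1\subseteq\cdots\subseteq S_k$, with $k\le m$, be top segments of rankings $r_1,\ldots,r_k$. Let $t_1,\ldots,t_k\ge0$ have maximum $t$, where $t\ge\gamma_1\rho$ and $\operatorname{dep}(Q)\ge\gamma_1t$. Then every profile $P$ within distance $\rho$ of $Q+\sum_it_i\langle r_i\rangle$ elects a member of $S_k$.*

*Proof.* Take a profile $P_0$ within distance $\rho$ of $Q$ that elects a member of $S_1$. Replace $t_i$ by $\lfloor t_i\rfloor$ if $t_i\ge m$, and by $0$ otherwise. Then $P=P_0+\sum_it_i\langle r_i\rangle+y$ for an integer vector $y$ with $\|y\|\le2\rho+2m^2$.

Add the terms $t_i\langle r_i\rangle$ in order, adding $y$ together with the largest one. The depth assumption makes all intermediate vectors profiles. By Lemma 4.3, the winner lies in $S_i$ after step $i$. ∎

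### 4.2 Cycles and Deep Junctions

A *cycle* $\sigma=(c_1,\ldots,c_m)$ is a directed cyclic order of all candidates, with indices taken modulo $m$. For a given cycle, define
$$r_h=(c_h,c_{h+1},\ldots,c_{h-1}),\qquad e_h=\langle r_h\rangle,\qquad e(v)=\sum_hv_he_h,$$
$$z_\sigma=\sum_he_h,\qquad X_\sigma=\Big\{e(v):\sum_hv_h=0\Big\}.$$
The vector $z_\sigma$ is a Condorcet cycle minus its reverse, as in Saari's decomposition of profiles [Saa00]. Reversing $\sigma$ negates $z_\sigma$. The $2m$ distinct rankings $r_h,\bar r_h$ form the *class* of $\sigma$, and the classes partition $\mathcal L$.

In $r_h$ with $h\ne j$, the candidate $c_{j-1}$ is immediately above $c_j$. In $r_j$, the candidate $c_j$ is first and $c_{j-1}$ is last. Hence
$$g_{c_jc_{j-1}}(e(v))=2\Big(mv_j-\sum_hv_h\Big).\tag{2}$$
So $z_\sigma$ is level, and $\|x\|=O(\Delta(x))$ for $x\in X_\sigma$. We will also use the following observation.

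> (∗) For $h=j-1,j-2,\ldots,j+1$, in this order, the sets $\{c_h,\ldots,c_{j-1}\}$ are increasing top segments of the rankings $r_h$, and none of them contains $c_j$.

**Lemma 4.5** (Deep junctions).

*(a) For every $P\in\mathbb Z_{\ge0}^{\mathcal L}$ and $r\in\mathcal L$, the top candidate of $r$ wins at $P+tr$ for all large $t$.*

*(b) There are $\rho_0$-junctions of arbitrarily large depth.*

*Proof.* (a) For $P=0$, take a profile that elects the top of $r$ and upgrade all its ballots to copies of $r$. Upgrading one ballot of $(t+1)q$ then gives a threshold $t_0$ such that
$$f(up+tq)\succeq_p\operatorname{top}(q)\qquad\text{for all }p,q\in\mathcal L\text{ and }t,u\ge t_0.\tag{3}$$
Say that a profile $Z$ *forces* $x$ if $f(Z+W)=x$ for every profile $W$. We use an expansion argument in the style of the classical impossibility proofs.

*Claim: if $Z$ is a profile, $r=(y,x,\ldots)$, and $f(Z+tr)=x$ for all large $t$, then some profile forces $x$.*

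Let $p=(x,y,\ldots)$ and $q=(y,\ldots,x)$, and fix $u\ge\max(t_0,\lambda\|Z\|)$. Upgrading $Z$ shows that $f(up+\lambda tr)=x$ for large $t$. Downgrading $\lambda tr$ to $tq$ shows that $f(up+tq)\ne y$. By (3), $f(up+tq)=x$. Any profile $W$ can be upgraded to $tq$ for large $t$, so $f(up+W)\preceq_qx$. Since $x$ is last in $q$, the profile $up$ forces $x$. This proves the claim.

No profile forces a candidate. To see this, suppose $Z$ forces $x$, and choose two other candidates $c$ and $y$. Let $p=(c,x,\ldots)$ and $r=(y,c,\ldots)$, and fix $u\ge\max(t_0,\lambda\|Z\|)$. Upgrading $Z$ gives $f(up+tr)\in\{c,x\}$, while (3) gives $f(up+tr)\in\{y,c\}$ for large $t$. So $c$ wins there, and by the claim some $Z'$ forces $c$. Then $Z+Z'$ elects both $x$ and $c$, a contradiction.

Now let $P\ne0$ and $y=\operatorname{top}(r)$. If $y$ wins at $P+W$ for some profile $W$, upgrade $W$ to finish the proof. Otherwise, let $x=f(P+r)\ne y$ and $r'=(y,x,\ldots)$. By (1), $f(P+tr')=x$ for all $t\ge\lambda$. The claim then produces a forcing profile, which is impossible.

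(b) Fix a cycle and an integer $\mu\ge1$. Label $v\in\mathbb R^m_{\ge0}$ by the index of the winner at $\mu\mathbf 1+\sum_h\lambda\lfloor v_h\rfloor r_h$. We show that label $j$ is not used if $v_j=0$ and $\|v\|$ is large.

List the other indices in the order of (∗). Choose thresholds $T_1,\ldots,T_{m-1}$ recursively, with the following property. If the first $i-1$ listed coordinates are below their thresholds and the $i$th is not, then $\mu\mathbf 1$ together with the first $i$ blocks $\lambda\lfloor v_h\rfloor r_h$ elects the top candidate of the $i$th block. Part (a) allows this, since there are finitely many possibilities for the earlier blocks.

If $\|v\|\ge\sum_iT_i$, such an $i$ exists. Adding each later nonzero block is an $r_h$-upgrade, because $r_h$ is already present. By (∗), the winner never becomes $c_j$.

Sperner's lemma now gives a point $v$ near which all labels occur. Rounding costs at most $m\lambda\le m!$, so $\mu\mathbf 1+\lambda\sum_hv_hr_h$ is a $\rho_0$-junction. Its depth is at least $\mu$. ∎

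**Lemma 4.6** (Junctions along a cycle). *Fix a cycle $\sigma$ and a $\rho$-junction $Q$.*

*(a) If $v\ge0$, $v_j=0$ and $\operatorname{dep}(Q)\gg\|v\|\gg\rho$, then $c_j$ wins at no profile within distance $\rho$ of $Q+e(v)$.*

*(b) If $\operatorname{dep}(Q)\gg\tau\gg\rho$, then $Q+e(v)$ is a $\rho_0$-junction for some $v\ge0$ with $\|v\|=\tau$.*

*(c) If $x\in X_\sigma$, the point $Q+x$ is also a $\rho$-junction, and $\operatorname{dep}(Q)\gg\|x\|+\rho$, then $\|x\|=O(\rho)$.*

*Proof.* Part (a) is Lemma 4.4 applied to (∗). For (b), label $v$ by the index of $f(\lfloor Q+e(v)\rfloor)$, and apply (a) and Sperner's lemma.

For (c), write $x=e(v)$, so that $\|v^+\|=\|v^-\|=\|x\|/4$. Consider the point $Q+e(v^+)=(Q+x)+e(v^-)$, rounded down. If $\|x\|\gg\rho$, then (a) at $Q$ excludes every $c_j$ with $v_j\le0$, and (a) at $Q+x$ excludes every $c_j$ with $v_j\ge0$. This leaves no winner. ∎

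### 4.3 Following a Chain of Junctions

For $a\ne b$, let $\mathcal K_{ab}$ be the convex cone generated by the *transfer vectors*
$$\lambda r-s\quad(a\succ_rb),\qquad s-\lambda r\quad(b\succ_ra),$$
where $s$ is arbitrary. Adding a transfer vector to a profile of depth at least $\lambda$ is an upgrade or a downgrade. It cannot change the winner from $a$ to $b$. By Carathéodory's theorem, each $y\in\mathcal K_{ab}$ is a nonnegative combination of transfer vectors with coefficients $O(\|y\|)$.

A long sequence of transfers could turn $a$ into $b$ by way of a third candidate. The next lemma prevents this along a chain of junctions. Its bound does not depend on the length of the chain.

**Lemma 4.7** (No crossing). *Let $a\ne b$, and let $s$ rank $b$ first. Let $Q_0,\ldots,Q_N$ be $\rho$-junctions of depth $\gg\rho$. Suppose that for each $i\ge1$ there is a real $k_i$ with*
$$\|Q_i-Q_{i-1}\|\le\rho,\qquad|k_i|\le\rho,\qquad Q_i-Q_{i-1}+k_i\langle s\rangle\in\mathcal K_{ab}.$$
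*Then $\sum_ik_i\le O(\rho)$.*

*Proof.* Let $\kappa_i=k_1+\cdots+k_i$, and suppose $\kappa_N>T\rho$ for a constant $T$ chosen below. Restart the chain at an index where $\kappa_i$ is smallest, and stop it when the new partial sum first exceeds $T\rho$. We may thus assume that $\kappa_0=0$, that $0\le\kappa_i\le(T+1)\rho$ for all $i$, and that $\kappa_N>T\rho$.

Fix $r=(a,b,\ldots)$. For a constant $A$ chosen below, set
$$U_i=Q_i+\kappa_i\langle s\rangle+A\rho\langle r\rangle.$$
Each $U_i-U_{i-1}$ lies in $\mathcal K_{ab}$ and has norm at most $3\rho$. Write it as a nonnegative combination of transfer vectors with coefficients $O(\rho)$.

Starting from $\lfloor U_0\rfloor$, add transfer vectors one at a time. Arrange that, by the end of stage $i$, the number of uses of each transfer vector is its total coefficient in the first $i$ differences, rounded down. Rounding errors do not accumulate, so every vector visited in stage $i$ lies within $\gamma_2\rho$ of $U_i$. Here $\gamma_2\ge1$ does not depend on $A$, $T$ or $N$.

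Set $A=\gamma_1\gamma_2$ and $T=\gamma_1(\gamma_2+2A)$. The depth assumption makes every visited vector a profile of depth at least $\lambda$, and it allows three uses of Lemma 4.4.

1. The first profile elects $a$, since $\kappa_0=0$ and $\{a\}$ is a top segment of $r$.
2. Every visited profile elects $a$ or $b$, using the top segments $\{b\}$ of $s$ and $\{a,b\}$ of $r$.
3. The last profile elects $b$, since it lies within $(\gamma_2+2A)\rho$ of $Q_N+\kappa_N\langle s\rangle$.

So some transfer changes the winner from $a$ to $b$, a contradiction. ∎

**Lemma 4.8** (Condorcet cycles preserve junctions). *There is a constant $\rho_1\ge\rho_0$ such that the following hold for every cycle $\sigma$ and every $\rho$-junction $Q$.*

*(a) If $\operatorname{dep}(Q)\gg\rho+|t|$, then $Q+tz_\sigma$ is an $O(\rho)$-junction.*

*(b) If $\operatorname{dep}(Q)\gg\rho$, then $Q+x$ is a $\rho_1$-junction for some $x\in X_\sigma$ with $\|x\|=O(\rho)$.*

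*Proof.* (a) By reversing $\sigma$, we may assume $t>0$. Let $\tau$ be a large constant multiple of $\rho$, and let $N=\lceil mt/\tau\rceil$. Repeated use of Lemma 4.6(b) gives $\rho$-junctions $Q_0=Q$ and $Q_i=Q_{i-1}+e(v^i)$ for $i\le N$, with $v^i\ge0$ and $\|v^i\|=\tau$. They all lie within $O(t+\rho)$ of $Q$.

Fix $j$, and let $a=c_{j-1}$ and $b=c_j$. For $h\ne j$,
$$\lambda e_h+e_j=(\lambda r_h-\bar r_j)+(r_j-\lambda\bar r_h)\in\mathcal K_{ab}.$$
Let $k_i=(\tau-mv^i_j)/\lambda$. Because $m=\lambda+1$,
$$e(v^i)+k_ie_j=\sum_{h\ne j}\frac{v^i_h}{\lambda}(\lambda e_h+e_j)\in\mathcal K_{ab}.$$
Lemma 4.7, with $s=r_j$ and radius $2\tau$, gives $\sum_i(\tau-mv^i_j)\le O(\rho)$.

These $m$ sums, one for each $j$, add up to exactly zero. Hence each is $O(\rho)$ in absolute value. Thus $\sum_iv^i_j=t+O(\rho)$ for every $j$, and $Q_N$ lies within $O(\rho)$ of $Q+tz_\sigma$.

(b) Take the $\rho_0$-junction $Q+e(v)$ from Lemma 4.6(b), with $\tau=O(\rho)$. Apply (a) to it with $t=-\tau/m$, and set $x=e(v)-(\tau/m)z_\sigma$. ∎

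### 4.4 From Cycles to All Level Directions

For $a\ne b$, let $Y_{ab}$ be the space of vectors $y$ that satisfy two conditions:

- $y$ is supported on rankings with $|g_{ab}(r)|\in\{1,\lambda\}$;
- $\sum_ry_r|g_{ab}(r)|=0$.

If $a$ and $b$ are neighbors on $\sigma$, then $Y_{ab}$ contains every $e(v)$, since reversal preserves $|g_{ab}|$.

**Lemma 4.9** (One gap is preserved). *Let $Q$ and $Q'$ be $\rho$-junctions with $Q'-Q\in Y_{ab}$ and $\operatorname{dep}(Q)\gg\|Q'-Q\|+\rho$. Then $|g_{ab}(Q'-Q)|=O(\rho)$.*

*Proof.* Let $L=\|Q'-Q\|>0$, and fix a cycle $\sigma$ on which $b$ follows $a$. Divide the segment from $Q$ to $Q'$ into $N=\lceil L/\rho\rceil$ equal parts, with division points $P_0,\ldots,P_N$. Each $P_i$ is a $(\rho+L)$-junction.

Lemma 4.8(b) gives $O(\rho)$-junctions $Q_i=P_i+x_i$, with $x_i\in X_\sigma$ and $\|x_i\|=O(\rho+L)$. We take $x_0=x_N=0$. The point $Q_{i-1}+(x_i-x_{i-1})$ is within $\rho$ of $Q_i$, so Lemma 4.6(c) gives $\|x_i-x_{i-1}\|=O(\rho)$. Thus the steps $d_i=Q_i-Q_{i-1}$ lie in $Y_{ab}$ and have norm at most some $R=O(\rho)$.

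Let $Z$ be the sum of $z_{\sigma'}$ over the $(m-2)!$ cycles $\sigma'$ on which $b$ follows $a$. It is level and lies in $Y_{ab}$. Its coordinates are
$$Z_r=\begin{cases}+1&\text{if }g_{ab}(r)\in\{1,-\lambda\},\\-1&\text{if }g_{ab}(r)\in\{-1,\lambda\},\\0&\text{otherwise.}\end{cases}$$
By $(m-2)!$ applications of Lemma 4.8(a), each $Q_i+2RiZ$ is an $O(\rho)$-junction. These points stay within $O(L+\rho)$ of $Q$.

Let $s$ rank $b$ first and $a$ last, and set
$$k_i=\frac{g_{ab}(d_i)}{2\lambda},\qquad y=d_i+2RZ+k_i\langle s\rangle.$$
We have $|k_i|\le R/2$, so each coordinate of $y$ has the same sign as that of $Z$. Also $y\in Y_{ab}$ and $g_{ab}(y)=0$. Adding and subtracting these two linear equations gives
$$\sum_{r:\,g_{ab}(r)=1}|y_r|=\lambda\sum_{r:\,g_{ab}(r)=\lambda}|y_r|,\qquad\sum_{r:\,g_{ab}(r)=-1}|y_r|=\lambda\sum_{r:\,g_{ab}(r)=-\lambda}|y_r|.$$
So the part of $y$ on rankings with $a\succ b$ is a nonnegative combination of transfer vectors of the first kind. The remaining part is a nonnegative combination of those of the second kind. Hence $y\in\mathcal K_{ab}$.

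Lemma 4.7, applied to the chain $Q_i+2RiZ$, now gives $g_{ab}(Q'-Q)=2\lambda\sum_ik_i\le O(\rho)$. Exchanging $Q$ and $Q'$ gives the opposite inequality. ∎

**Proposition 4.10** (Level moves preserve junctions). *There is an $\varepsilon>0$, depending only on $m$, with the following property. If $Q$ is a $\rho_0$-junction of depth $\mu\gg1$, and $y$ is level with $\|y\|\le\varepsilon\mu$, then there is a $\rho_0$-junction within distance $O(1)$ of $Q+y$.*

*Proof.* Every point $P$ considered below lies within $O(\varepsilon\mu)$ of $Q$. For such a point and each cycle $\sigma$, Lemma 4.8(b) provides a $\rho_1$-junction $\pi_\sigma(P)\in P+X_\sigma$ within $O(\varepsilon\mu+1)$ of $Q$. We take $\pi_\sigma(Q)=Q$. For small $\varepsilon$ and large $\mu$, any two of these junctions meet the depth requirement of Lemma 4.9. Write $x\approx x'$ if $\Delta(x-x')=O(1)$.

*Step 1: $\pi_\sigma(P)\approx\pi_{\sigma'}(P)$ for all cycles $\sigma,\sigma'$.*

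If $a$ and $b$ are neighbors on both cycles, the difference of these points lies in $Y_{ab}$. By Lemma 4.9, there are numbers $\theta_{ab}=-\theta_{ba}$ such that $g_{ab}(\pi_\sigma(P))=\theta_{ab}+O(1)$ whenever $a$ and $b$ are neighbors on $\sigma$. In particular, the sum of $\theta$ around any cycle through all candidates is $O(1)$. We claim that for distinct $a,b,c$,
$$\theta_{ab}=\theta_{ac}+\theta_{cb}+O(1).\tag{4}$$

This is immediate for $m=3$. For $m\ge4$, take a cyclic order $\omega$ of all candidates except $c$, on which $b$ follows $a$. Let $\theta(\omega)$ be the sum of $\theta$ around it. Inserting $c$ into an edge $(p,q)$ of $\omega$ gives
$$\theta(\omega)+\theta_{pc}+\theta_{cq}-\theta_{pq}=O(1).$$
Summing over the $m-1$ edges gives $(m-2)\theta(\omega)=O(1)$. The equation for the edge $(a,b)$ is then (4).

Summing along an arc of $\sigma$ and using (4) shows that $g_{ab}(\pi_\sigma(P))=\theta_{ab}+O(1)$ for every pair $a,b$. The right side does not depend on $\sigma$, which completes the step.

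*Step 2: $\pi_\sigma(P')\approx\pi_\sigma(P)$ if $P'-P$ is supported on the class of $\sigma$.*

The functional $x\mapsto\sum_rx_r|g_{c_{j-1}c_j}(r)|$ takes the value $2\lambda$ on $r_j+\bar r_j$, and the value $2$ on $r_h+\bar r_h$ for $h\ne j$. Since $\lambda>1$, this $m\times m$ matrix of values is invertible. We can therefore write
$$P'-P=e(v)+y_1+\cdots+y_m,$$
where each term has norm $O(\|P'-P\|)$, and $y_k\in Y_{c_{j-1}c_j}$ for every $j\ne k$.

Add these $m+1$ terms to $P$ one at a time. Each addition changes $\pi_\sigma$ by a vector that lies in $Y_{c_{j-1}c_j}$ for at least $m-1$ values of $j$. By Lemma 4.9, the corresponding gaps change by $O(1)$. These pairs connect all candidates, so every gap changes by $O(1)$.

*Step 3: conclusion.*

Pass from $Q$ to $P=Q+y$ one class at a time. Steps 1 and 2 give $\pi_\sigma(P)\approx Q$. Since $y$ is level, $\pi_\sigma(P)\approx P$. The difference $\pi_\sigma(P)-P$ lies in $X_\sigma$, so by (2) it has norm $O(1)$. Hence $P$ is an $O(1)$-junction, and Lemma 4.6(b) gives a $\rho_0$-junction within distance $O(1)$ of it. ∎

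Each use of Proposition 4.10 can change the depth by a constant factor at a bounded cost. This is the source of the logarithm.

**Proposition 4.11.** *Every level vector $Q\ge0$ with $\|Q\|\le n$, where $n\ge2$, is an $O_f(\log n)$-junction.*

*Proof.* Let $\mu_0$ be a large constant. By Lemma 4.5(b), fix a $\rho_0$-junction $Q^0$ of depth at least $\mu_0$. From a $\rho_0$-junction of depth $\mu\ge\mu_0$, Proposition 4.10 lets us add or subtract up to $(\varepsilon\mu/m!)\mathbf 1$ and reach another $\rho_0$-junction, with error $O(1)$. Let $\varepsilon'=\varepsilon/(2\cdot m!)$. If $\mu_0$ is large, a full step upward multiplies the depth by at least $1+\varepsilon'$, and a full step downward multiplies it by at most $1-\varepsilon'$.

Starting from $Q^0$, proceed in three phases.

1. Take full steps upward until the depth is at least $n/\varepsilon$.
2. Add $Q$, using Proposition 4.10 once.
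3. Step downward until all multiples of $\mathbf 1$ added in the first phase have been removed, or until the depth falls below $\mu_0$. Only the last step may be partial.

The depth is always $O_f(n)$, so there are $O_f(\log n)$ steps. We end at a $\rho_0$-junction of the form $Q^0+Q+T\mathbf 1+\xi$, with $T\ge0$ and $\|\xi\|=O_f(\log n)$. Either $T=0$, or the final depth is below $\mu_0$. In the latter case $T\le\mu_0+\|\xi\|$, because $Q^0+Q\ge0$. In both cases the junction is within $O_f(\log n)$ of $Q$. ∎

### 4.5 Final Steps

It remains to connect an arbitrary profile to a level vector. The profile may have depth zero, so we must keep track of which ballots are available.

*Proof of Theorem 4.1.* Let $k=m-2$, and let $E$ be the minimum in the statement. By Proposition 4.11, choose $\rho=O_f(\log n)$ so that every nonnegative level vector of norm at most $mn$ is a $\rho$-junction. Let $u=\lceil\gamma\rho\rceil$, and suppose for a contradiction that
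$$g_{ba}(P)>E+\gamma'u,$$
where $\gamma$ and $\gamma'$ are large constants depending only on $m$.

At least $\gamma'u/\lambda$ voters prefer $b$ to $a$. So some ranking $q$ with $b\succ_qa$ occurs at least $\lambda u+2\cdot m!$ times. Let $r$ be a ranking with $b$ last, and define
$$P^\circ=P-\lambda uq+ur.$$
This profile has at most $n$ voters, and its gaps differ from those of $P$ by at most $m^2u$.

If $E$ equals the first term of the minimum, let $G=0$. Otherwise, let $G$ consist of the $N_{ab}(P)$ ballots of $P$ with $a$ first and $b$ last. Put $W=P^\circ-G\ge0$. Taking $\gamma'\ge3m^2$, we have
$$t\coloneqq g_{ba}(W)=g_{ba}(P^\circ)+\lambda\|G\|\ge E+2m^2u+\lambda\|G\|.\tag{5}$$

*Step 1: levelling the scores.* Call the $k$ candidates other than $a$ and $b$ *outsiders*. We claim that the Borda scores in $W$ satisfy two conditions.

(i) For every split of the outsiders into two nonempty groups, the groups' average scores differ by at most $tk/2$.

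(ii) The average score of $a$ and $b$ differs from that of the outsiders by at most $tm/2$.

Suppose first that $E=(k+4)n/k$. A single ballot contributes at most $k/2+2$ to the difference in (i). Indeed, the ranking of the outsiders alone contributes at most $k/2$, and inserting $a$ and $b$ adds between $0$ and $2$ to each outsider's score. A single ballot contributes at most $m/2$ to the difference in (ii). Both conditions now follow from $t\ge E$.

In the other case, $P^\circ$ contributes at most $\Delta(P)+m^2u$ to either difference. Each ballot of $G$ contributes at most $k/2$ to (i) and nothing to (ii). Since $E\ge2\Delta(P)/k-k\|G\|$ and $\lambda=k+1$, inequality (5) gives
$$tk/2\ge\Delta(P)+m^2u+\|G\|k/2.$$
This proves both conditions.

Rado's theorem [Rad52] states that a zero-sum vector in $\mathbb R^k$ is a convex combination of the permutations of $(\frac{k-1}2,\frac{k-3}2,\ldots,-\frac{k-1}2)$ exactly when, for every split of its coordinates into two nonempty groups, the group averages differ by at most $k/2$. By (i), we can therefore distribute total weight $t$ over orders of the outsiders so as to equalize their scores in $W$.

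Extend each of these orders to a ranking of the form $(a,b,\ldots)$ or $(\ldots,a,b)$, splitting its weight in a common proportion. These two forms change the difference in (ii) by $m/2$ and $-m/2$ per unit of weight. By (ii), some proportion makes that difference zero. Every added ballot gives $a$ one point more than $b$, so these two also become tied.

We obtain nonnegative real vectors $H_1$ and $H_2$, supported on rankings with $a$ first and with $b$ last respectively, such that $\|H_1\|+\|H_2\|=t$ and
$$Q=W+H_1+H_2$$
is level. Since $t\le\lambda n$, we have $\|Q\|\le mn$. Hence some profile $P_b$ within distance $\rho$ of $Q$ elects $b$.

*Step 2: keeping $b$ from winning.* By (5), we can split $G=G_1+G_2$ into nonnegative real vectors with $\lambda\|G_i\|\le\|H_i\|$. Then $H_i-G_i$ is a nonnegative combination of vectors $\lambda p-s$ and $p$, with $p$ in the support of $H_i$ and $s$ in the support of $G$, that removes exactly $G_i$.

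Round the coefficients down. Each $\lambda p-s$ is a $p$-upgrade. Each remaining term $jp$ is dropped if $j<\lambda$, and is otherwise obtained by upgrading one copy of $q$. In this way, upgrades to rankings in the support of $H_i$ realize $H_i-G_i$ up to an error of norm $O(1)$. They use at most $G_i$ and at most $m!$ copies of $q$.

Starting from $P$, where $a$ wins, perform the following operations. All ballots that they remove are available.

1. Realize $H_1-G_1$. These rankings put $a$ first, so $a$ still wins.
2. Downgrade $\lambda u$ copies of $q$ to $u$ copies of $\bar r$. The winner moves weakly down from $a$ in $q$, so it is not $b$.
3. Realize $H_2-G_2$. These rankings put $b$ last, so the winner is still not $b$.

The resulting profile $P^*$ lies within $O(1)$ of
$$P-G+H_1+H_2-\lambda uq+u\bar r=Q-u\langle r\rangle.$$
Hence $P_b-P^*=u\langle r\rangle+y$ with $\|y\|\le\rho+O(1)$. For large $\gamma$, Lemma 4.3 gives $b=f(P_b)\succeq_rf(P^*)$. Since $b$ is last in $r$, this forces $f(P^*)=b$, a contradiction. Therefore $g_{ba}(P)\le E+\gamma'u=E+O_f(\log n)$. ∎

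## 5 Characterizing Borda Count

We first draw a consequence that needs no additional axiom. Under *impartial culture*, ballots are independent and uniformly distributed.

**Corollary 5.1.** *Under impartial culture with $n$ voters, an optimal rule $f$ elects the unique Borda winner with probability $1-O_f(\log n/\sqrt n)$.*

*Proof.* By Hoeffding's inequality, with probability $1-O(1/n)$ we have $\Delta(P)=O(\sqrt{n\log n})$ and $N_{ab}(P)\ge n/(2m^2)$ for all $a\ne b$. For large $n$, such a profile is close. By Theorem 4.1, $f$ then elects the unique Borda winner unless some $|g_{ab}(P)|$ is $O_f(\log n)$. Each $g_{ab}(P)$ is a sum of $n$ independent, identically distributed, bounded variables with positive variance. The Berry–Esseen theorem bounds the probability of that event by $O_f(\log n/\sqrt n)$. ∎

A rule is *block-invariant* if $f(P+\mathbf 1)=f(P)$ for every profile $P$ [DHP25]. Homogeneity and block invariance are weak requirements. For example, both hold for all positional scoring rules, Instant Runoff, Maximin and Copeland.

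A *correspondence* $F$ returns a nonempty set of winners. As in [BCH+26], it has leverage at most $K$ if this is true after breaking ties by any fixed order. It is *onto* if every candidate is sometimes the sole winner. It is *continuous* if, for all profiles $P$ and $P'$, we have $F(tP+P')\subseteq F(P)$ for all large $t$. This is the overwhelming-majority axiom of [Mye95].

**Theorem 5.2.**

*(a) A homogeneous optimal rule elects a Borda winner at every close profile.*

*(b) A homogeneous and block-invariant optimal rule elects a Borda winner at every profile.*

*(c) Borda Count is the only anonymous, onto, homogeneous, block-invariant and continuous correspondence with leverage at most $m-2$.*

*Proof.* (a) If $P$ is close with deficit $d$, then $tP$ is close with deficit $td$. Theorem 4.1 gives $td=O_f(\log(t\|P\|))$ as $t\to\infty$, so $d=0$.

(b) For large $T$, the profile $P+T\mathbf 1$ is close, and it has the same gaps and the same winner as $P$. Apply (a).

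(c) Borda Count has all the listed properties. Conversely, let $F$ have them, and let $a\in F(P)$. Breaking ties by an order with $a$ first gives a rule as in (b), so $a$ is a Borda winner at $P$.

Now let $a$ be any Borda winner at $P$, and let $r$ rank $a$ first. For every $t$, the unique Borda winner at $tP+r$ is $a$. Hence $F(tP+r)=\{a\}$, and continuity gives $a\in F(P)$. ∎

Neither invariance axiom can be dropped from (b). The rule of Proposition 3.3 is homogeneous and optimal. Borda Count with a fixed head start for one candidate is block-invariant, and it is optimal by Lemma 3.1.

## 6 Discussion and Future Work

**(a) Lopsided Elections.** Theorem 4.1 bounds the deviations of optimal rules but does not list all such rules. The largest asymptotic loss in average position lies between $1/10$ and $1+4/(m-2)$, and this upper bound improves on the trivial one only for $m\ge5$. What is the exact value, and which optimal rule respects majorities best?

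**(b) Nearly Optimal Neutral Rules.** The rule of Proposition 3.4 favors one candidate. Must a neutral rule with leverage $(1+o(1))m$ have deficit $o(mn)$ in large elections?

**(c) Effective Constants.** Our constants grow quickly with $m$. Some dependence on $f$ is unavoidable, since a fixed head start can be arbitrarily large. For neutral correspondences, one might hope for bounds that are meaningful in electorates of realistic size.

**Conclusion.** The clerk can tell the council that its three demands have nearly written the law. She may give the incumbent a logarithmic head start, and she may adjust the outcome of a lopsided contest by a bounded number of places in average position. Beyond that, any rule that makes lies as cheap as Borda Count does must count the way Borda did.
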